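\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Denominators in one variable]{Denominators in one variable for ternary biquadratic forms and sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert's 17th problem, biquadratic forms, real K3 surfaces}
\subjclass[2020]{14P05, 14J28, 11E25}

\begin{abstract}
Every nonnegative biquadratic form in $3+3$ variables becomes a sum of squares after multiplication by a binary quartic, and a binary quadric is not always enough. For nonnegative ternary sextics a binary quadric is always enough. This determines the optimal degree of one-variable multipliers in these two cases of Hilbert's 17th problem. The biquadratic case rests on an inequality between the periods of a real K3 surface.
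\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the degree of the denominators needed to write a nonnegative biquadratic form as a sum of squares. We control this degree through the double plane branched along the discriminant of a family of Gram matrices.

\smallskip

A \emph{ternary biquadratic form} is a real polynomial $f(x,y)=y^TM(x)y$, where $x,y\in\RR^3$ and $M$ is a symmetric $3\times3$ matrix of quadratic forms. Nonnegative forms of this kind are the same as positive linear maps on real symmetric $3\times 3$ matrices. They also arise from quasiconvex quadratic forms in elasticity (see \cite{BRSS}). If $x$ or $y$ has only two coordinates, every nonnegative biquadratic form is a sum of squares \cite{Te,Ca}. In $3+3$ variables this fails \cite{Te,Ch}. Thus ternary biquadratic forms are the first case, among biquadratic forms, where denominators are needed. Sextics play the same role among ternary forms.

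\smallskip

A \emph{multiplier} for a ternary form or a ternary biquadratic form $f$ is a nonzero nonnegative form $q(x)$ such that $qf$ is a sum of squares of polynomials. We call it \emph{binary} if it is a polynomial in two linear forms. In suitable affine coordinates, a binary multiplier depends on one variable only. It is automatically a sum of two squares, so it certifies that $f$ is nonnegative. The classical results are the following \cite{Hi,La}.

\begin{thm}[Hilbert, Landau]\label{thm:HL}
Every nonnegative ternary sextic has a multiplier of degree $2$. Every nonnegative ternary form has a binary multiplier of some degree.
\end{thm}

Bounds for multipliers have since been studied on curves and for ternary octics \cite{BSV}, and for quaternary quartics \cite{Pa}. The recent preprint \cite{Q} addresses the numbers of variables and the degrees for which a quadratic multiplier always exists. For ternary biquadratic forms, the best bound known to us is $6$, with a multiplier involving all three variables. It follows from Hilbert's theorem by completing squares, as in \cite{Pa} (see Remark~\ref{rmk:six}). We consider the effective form of Landau's theorem.

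\begin{qn}\label{qn}
What is the least $j$ such that every nonnegative ternary biquadratic form, or every nonnegative ternary sextic, has a binary multiplier of degree $j$?
\end{qn}

Our main result answers this for biquadratic forms. In particular it lowers the bound for arbitrary multipliers from $6$ to $4$.

\begin{thm}\label{thm:main1}
{\rm (i)} Every nonnegative ternary biquadratic form $f$ has a binary multiplier $q$ of degree $4$, with $qf$ a sum of eight squares.

{\rm (ii)} Some nonnegative ternary biquadratic forms have no binary multiplier of degree $2$.
\end{thm}

Since $q$ is a sum of two squares, part (i) writes $f$ as a sum of eight squares of rational functions with common denominator $q$. For sextics the answer is different: the two conclusions of Theorem~\ref{thm:HL} can be achieved together.

\begin{thm}\label{thm:main2}
Every nonnegative ternary sextic $f$ has a binary multiplier $q$ of degree $2$, with $qf$ a sum of six squares.
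\end{thm}

As not all nonnegative sextics are sums of squares, the two theorems answer Question~\ref{qn} completely. We do not decide whether every nonnegative ternary biquadratic form has a quadratic multiplier of rank three. So the optimal degree for unrestricted multipliers is either $2$ or $4$.

\medskip

Both upper bounds come from a problem of rational approximation. Projection from a zero of $f$ gives a pencil of Gram matrices $G(t)+\lambda K$ over $\PP^1$. It is positive semidefinite when $\lambda$ lies between the second and third roots of its determinant, and we need a rational function $\lambda=p(t)/q(t)$ which stays between these roots. We deform the determinant. If such a function is about to cease to exist, it must touch the two roots many times, as in Chebyshev's alternation theorem.

For sextics, B\'ezout's theorem forbids this. For biquadratic forms, the determinant is a plane sextic, and B\'ezout's theorem leaves exactly one possibility: a rational quintic tangent to it at eleven real points. Such a quintic splits in the K3 double cover, and we exclude it by showing that a period which ought to vanish is nonzero. A link between boundaries of cones of sums of squares and Noether--Lefschetz divisors was first found in \cite{BHORS}.

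\medskip

Section~\ref{sec:gram} contains the reduction to rational approximation and the proof of Theorem~\ref{thm:main2}. The K3 surface enters in Section~\ref{sec:K3}, where we prove Theorem~\ref{thm:main1}(i). Section~\ref{sec:sharp} is independent of the others and proves Theorem~\ref{thm:main1}(ii). Throughout, $t=(t_0,t_1)$ and $R_d$ is the space of real forms of degree $d$ in $t$. We set $N=t_0^2+t_1^2$ and $S^1=\{t\in\RR^2:N(t)=1\}$.

\section{Gram pencils and hyperbolic polynomials}\label{sec:gram}

Here we translate the existence of a binary multiplier into a statement about the roots of a polynomial, and we describe how that statement can fail.

\subsection{Two spaces of polynomials}

We consider polynomials of two types, with $a_i\in R_i$:
\begin{align*}
\text{(S)}\qquad&\Phi=\lambda^3+a_4\lambda^2+a_8\lambda+a_{12},\\
\text{(B)}\qquad&\Phi=a_2\lambda^4+a_3\lambda^3+a_4\lambda^2+a_5\lambda+a_6,\quad a_2\text{ positive definite}.
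\end{align*}
They are homogeneous if $\lambda$ has weight $k$, where $k=4$ in type (S) and $k=1$ in type (B). We call $\Phi$ \emph{hyperbolic} if its roots $\lambda_1(t)\le\lambda_2(t)\le\cdots$ are real for all $t\in S^1$. We call it \emph{strictly hyperbolic} if they are also distinct; this is an open condition. Note that $\lambda_m(-t)=\lambda_m(t)$ in type (S), while $\lambda_m(-t)=-\lambda_{5-m}(t)$ in type (B).

A polynomial of type (B) defines a plane sextic with an ordinary node at $o=(0:0:1)$. Let $\cH$ be the set of strictly hyperbolic polynomials of type (B) for which $o$ is the only complex singular point.

\begin{lem}\label{lem:nuij}
In each type, the strictly hyperbolic polynomials form a path-connected set which is dense in the set of hyperbolic ones. In type {\rm (B)} the same holds for $\cH$.
\end{lem}

\begin{proof}
We use Nuij's operators \cite{Nu}. Let $P$ have only real roots and let $c\ne0$ be real. The function $P'/P$ has negative derivative away from its poles. Hence $P+cP'$ has only real roots, and each of its roots of multiplicity $m\ge2$ is a root of $P$ of multiplicity $m+1$. So, for $s>0$, the operator
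\[
T_s=(1+st_0^k\partial_\lambda)^4(1+st_1^k\partial_\lambda)^4
\]
sends hyperbolic polynomials to strictly hyperbolic ones of the same type. This proves density.

Let $\Phi$ be strictly hyperbolic. Define $\Phi_s$ by keeping the leading coefficient and multiplying the roots by $1-s$. The path $T_s\Phi_s$, for $0\le s\le1$, joins $\Phi$ to $T_1(\lambda^3)$ or to $a_2T_1(\lambda^4)$. Since $a_2$ varies in a convex set, we get connectedness.

Finally, let $\Phi$ be strictly hyperbolic of type (B). A singular point other than $o$ lies over a nonreal point of $\PP^1$. Such points depend on four real parameters. Being singular at one of them imposes six independent real conditions, as one sees by varying $a_5$ and $a_6$. So the complement of $\cH$ among the strictly hyperbolic polynomials is semialgebraic of codimension at least $2$.
\end{proof}

Let $j\ge0$ be even. A \emph{separator of degree $j$} for a hyperbolic $\Phi$ is a nonzero pair $(p,q)\in R_{j+k}\times R_j$ such that
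\[
\lambda_2q\le p\le\lambda_3q\qquad\text{on }S^1.
\]
It is \emph{strict} if both inequalities are strict everywhere. The roots depend continuously on $\Phi$. Therefore having a strict separator of degree $j$ is an open condition. Having a separator of degree $j$ is a closed condition, because $(p,q)$ can be normalized.

\subsection{From separators to multipliers}

We use the following factorization theorem (see \cite{BPSV}). Let $A$ be a symmetric $n\times n$ matrix with $A_{rs}\in R_{d_r+d_s}$ which is positive semidefinite for all real $t$. Then $A=BB^T$, where $B$ is an $n\times(n+1)$ matrix whose $r$-th row has entries in $R_{d_r}$.

\begin{prop}\label{prop:reduction}
Assume that a dense set of hyperbolic polynomials of type {\rm (B)} have a separator of degree $j$. Then every nonnegative ternary biquadratic form $f$ has a binary multiplier $q$ of degree $j$, with $qf$ a sum of eight squares. The same holds for type {\rm (S)} and ternary sextics, with six squares.
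\end{prop}

\begin{proof}
By closedness, all hyperbolic polynomials of the given type have a separator of degree $j$. If $f$ has no real projective zero, we subtract the largest possible multiple of a fixed square, and the difference has one. This costs two squares in $qf$. So we may assume that $f$ has a real zero, and we must write $qf$ with six squares in the biquadratic case and four in the sextic case.

Let $f$ be biquadratic. Choose coordinates $x=(t_0,t_1,u)$ and $y=(y_0,y_1,v)$ in which the zero is $x=y=(0,0,1)$. The gradient of $f$ vanishes there, so the monomials $u^2v^2$, $t_iuv^2$ and $u^2y_iv$ do not occur. Hence
\[
f=z^TG(t)z,\qquad z=(z_0,\dots,z_4)^T=(v,y_0,y_1,uy_0,uy_1)^T,
\]
where $G$ is symmetric, $G_{rs}\in R_{d_r+d_s}$ and $(d_r)=(1,1,1,0,0)$. Up to a scalar, the only quadratic relation among the $z_r$ is $2(z_1z_4-z_2z_3)=0$. Let $K$ be its matrix. It has two positive and two negative eigenvalues, and
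\[
\Phi=\det(G(t)+\lambda K)
\]
is a form of degree $6$ in $(t,\lambda)$ with leading term $G_{00}\lambda^4$.

Fix $t\in S^1$. The form $f((st,u),y)$ is biquadratic in $(s,u)$ and $y$, so it is a sum of squares \cite{Ca}. The monomial $uv$ does not occur in the summands. Setting $s=1$, we see that $G(t)+\lambda_0K$ is positive semidefinite for some real $\lambda_0$.

Now replace $G$ by $G+\ve\operatorname{diag}(N^{d_r})$ with $\ve>0$, and change $f$ accordingly. It suffices to treat these forms: if $q$ is normalized, the squares stay bounded and we can let $\ve\to0$. After this change $G(t)+\lambda_0K$ is positive definite. Diagonalizing it together with $K$, we find that $\Phi(t,\cdot)$ has two real roots on each side of $\lambda_0$. Thus $\Phi$ is hyperbolic of type (B), we have $\lambda_2<\lambda_3$, and $G(t)+\lambda K$ is positive semidefinite for $\lambda_2\le\lambda\le\lambda_3$.

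Let $(p,q)$ be a separator of degree $j$. Then $q\ge0$ and $q\neq0$, and $qG+pK$ is positive semidefinite for all real $t$. So $qG+pK=BB^T$ with $B$ of size $5\times6$, and $qf=|B^Tz|^2$.

A nonnegative sextic vanishing at $(0,0,1)$ has the form $b_2u^4+b_3u^3+\dots+b_6$ with $b_i\in R_i$. In this case take $z=(1,u,u^2)^T$ and $(d_r)=(3,2,1)$, and let $K$ be the matrix of $2(z_1^2-z_0z_2)$. It has two positive eigenvalues and one negative eigenvalue, and $\Phi=-\frac12\det(G+\lambda K)$ is of type (S). Nonnegative polynomials in $u$ are sums of squares. So the same argument applies, now with two roots below $\lambda_0$, one root above it, and $B$ of size $3\times4$.
\end{proof}

\begin{remark}\label{rmk:six}
Here is the bound $6$ quoted in the introduction. Write $M=\left(\begin{smallmatrix}M'&b\\b^T&c\end{smallmatrix}\right)$ with $M'$ of size $2\times2$, and $y=(y',v)$. Then
\[
(\det M')f=(M'y'+bv)^T\operatorname{adj}(M')(M'y'+bv)+(\det M)v^2 .
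\]
The first term is a sum of squares by \cite{Ca}, and $\det M$ has a quadratic multiplier $q$ by Theorem~\ref{thm:HL}. So $q\det M'$ is a multiplier when $f$ is strictly positive. The general case follows by a limit.
\end{remark}

\subsection{Contact points and the proof of Theorem \ref{thm:main2}}

Let $\Phi$ be strictly hyperbolic and let $(p,q)$ be a separator with $q$ positive definite. For $m=2,3$ set $Z_m=\{t\in S^1:p/q=\lambda_m\}$. The images of these points in $\PP^1(\RR)$ are the \emph{contact points} of the separator.

\begin{lem}\label{lem:contact}
Let $\Phi$ be strictly hyperbolic. Assume that it has a separator of degree $j$, but no strict one. Then it has a separator $(p,q)$ of some even degree $i\le j$, with $p,q$ coprime and $q$ positive definite, such that:
\begin{itemize}
\item[(a)] no form in $R_{i+j+k}$ is positive on $Z_2$ and negative on $Z_3$;
\item[(b)] there are at least $i+j+k+2$ contact points.
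\end{itemize}
\end{lem}

\begin{proof}
The quotient of the two forms in the given separator is bounded on $S^1$. Written in lowest terms, it is therefore $p/q$ with $q$ positive definite of degree $i\le j$. Consider the map
\[
R_{j+k}\oplus R_j\longrightarrow R_{i+j+k},\qquad(p',q')\longmapsto p'q-q'p .
\]
Its kernel is $R_{j-i}\cdot(p,q)$, so it is surjective by a dimension count. If $p'q-q'p$ were positive on $Z_2$ and negative on $Z_3$, then $N^{(j-i)/2}(p,q)+\ve(p',q')$ would be a strict separator for small $\ve>0$. This proves (a).

In both types, the sign conditions in (a) at $t$ and at $-t$ are equivalent. A form of degree $i+j+k$ can take arbitrary values at $i+j+k+1$ pairwise nonproportional vectors. Hence (a) implies (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $\Phi$ be strictly hyperbolic of type (S), with a separator of degree $2$. We claim that it has a strict one. If not, Lemma~\ref{lem:contact} gives a separator $(p,q)$ of degree $i\le2$ with at least $i+8$ contact points. They are real zeros of the nonpositive form $q^3\Phi(t,p/q)$, which has degree $3i+12<2(i+8)$. So this form vanishes identically, and $p/q$ equals $\lambda_2$ everywhere or $\lambda_3$ everywhere. Then $N^{(i+6)/2}$ or its negative contradicts Lemma~\ref{lem:contact}(a).

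Thus, among strictly hyperbolic polynomials of type (S), having a separator of degree $2$ is both open and closed. It holds for $\lambda^3-N^4\lambda$. We conclude by Lemma~\ref{lem:nuij} and Proposition~\ref{prop:reduction}.
\end{proof}

\section{Rational quintics and real K3 surfaces}\label{sec:K3}

We now turn to type (B) and prove Theorem~\ref{thm:main1}(i). We first attach a lattice to each $\Phi\in\cH$. Next we show that a separator which cannot be made strict produces a vector of this lattice orthogonal to the period. Finally we determine the signs of enough periods to rule this out.

\subsection{The double plane and its lattice}

Let $\Phi\in\cH$ and let $X$ be the minimal resolution of the double plane
\[
w^2=-\Phi(t,\lambda).
\]
This is a K3 surface defined over $\RR$. Let $h\in\Lambda:=H^2(X,\ZZ)$ be the pull-back of the class of a line, and let $e$ be the class of the exceptional curve over $o$. Then $h^2=2$ and $e^2=-2$. The map $t:X\to\PP^1$ is a genus one fibration with fibre class $h-e$.

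The exceptional curve has no real points, since $a_2$ is positive definite. Write $t=(\cos\theta,\sin\theta)$. Using the identification of $(t,\lambda,w)$ with $(-t,-\lambda,-w)$, we see that the real locus is the torus
\[
A=\{(\theta,\lambda,w):\ \theta\in\RR/2\pi\ZZ,\ \ \lambda_1\le\lambda\le\lambda_2,\ \ w^2=-\Phi\}.
\]
Let $\Omega$ be the holomorphic $2$-form on $X$ given by $d\theta\wedge d\lambda/w$ in these coordinates. We orient $A$ by $\Omega$ and denote its class by $a\in\Lambda$. Then $a^2=-\chi(A)=0$.

Complex conjugation induces an involution $c$ of $\Lambda$. Let $I$ be its invariant lattice. For an algebraic curve $C$ we have $c[C]=-[\overline C]$, so $h$ and $e$ are orthogonal to $I$. Also $c[\Omega]=[\overline\Omega]$, so $\operatorname{Im}[\Omega]$ is orthogonal to $I$. On the other hand
\[
a\in I,\qquad \omega:=\operatorname{Re}[\Omega]\in I\otimes\RR,\qquad\omega^2>0,\qquad\omega\cdot a>0 .
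\]

The lattice $I$ has signature $(1,r-1)$ and discriminant group $(\ZZ/2)^s$ for some $r$ and $s$. If the real locus of a K3 surface is connected of genus $g$, then $r=s=11-g$ (\cite[\S3.10]{Ni}; see also \cite{DIK}). Here $r=s=10$, so $I^\vee=\frac12I$. Hence the form
\[
(x,y):=\tfrac12\,x\cdot y
\]
makes $I$ a unimodular lattice of signature $(1,9)$.

The surfaces $X$ form a smooth family along any path in $\cH$. Parallel transport preserves $c$, $h$, $e$ and $a$, and $\omega$ varies continuously.

\begin{lem}\label{lem:split}
Let $p\in R_{i+1}$ and $q\in R_i$ be coprime, with $q$ positive definite. Assume that $q^4\Phi(t,p/q)=g^2$, where $g\in R_{2i+3}$ has simple real zeros. Let $C_\pm\subset X$ be the curves $\lambda=p/q$, $w=\pm\sqrt{-1}\,g/q^2$. Then $C_+$ meets $A$ transversally, once over each real zero of $g$ in $\PP^1$ and nowhere else. At the points of $A$ with $\lambda=\lambda_2$, the local intersection number is a fixed sign times the sign of $dg/d\theta$.
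\end{lem}

\begin{proof}
A point of $C_+$ is real exactly when $t$ is real and $g(t)=0$. At such a point $\partial_\lambda\Phi\ne0$, so $(\theta,w)$ are local complex coordinates on $X$. In these coordinates $A$ is the real plane, oriented by $-2\,d\theta\wedge dw/\partial_\lambda\Phi$. The tangent line to $C_+$ is spanned by $(1,\sqrt{-1}\,\gamma)$, where $\gamma=q^{-2}\,dg/d\theta$ is real and nonzero. The projection of this line to the imaginary plane has determinant $-\gamma$. Since $\partial_\lambda\Phi>0$ along $\lambda=\lambda_2$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:a}
The vector $a$ is primitive and characteristic in $(I,(\,,))$. Moreover $a\equiv h-e\pmod{2\Lambda}$.
\end{lem}

\begin{proof}
Since $\Lambda$ is unimodular, it projects onto $I^\vee=\frac12I$. So every $x\in I$ equals $z+cz$ for some $z\in\Lambda$. Arnold's congruence \cite{Ar} says that $z\cdot cz\equiv z\cdot a\pmod2$. Therefore
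\[
(x,x)=z^2+z\cdot cz\equiv z\cdot a=(x,a)\pmod 2 ,
\]
and $a$ is characteristic.

By Lemma~\ref{lem:nuij}, it is enough to check primitivity for one $\Phi\in\cH$. Start from
\[
N\lambda^4-N^2\lambda^2+\ve t_0N^2\lambda+(\ve t_1N)^2 .
\]
For small $\ve>0$ and $t\in S^1$, two of its roots are close to $\pm1$. The other two are $\ve\mu$, with $\mu$ close to the two distinct real roots of $\mu^2-t_0\mu-t_1^2$. So this polynomial is strictly hyperbolic. Perturb $a_2,\dots,a_5$ generically and keep $a_6$. By Bertini's theorem, any singular point other than $o$ satisfies $\lambda=a_6=0$. At those points $\partial_\lambda\Phi=a_5\ne0$, so we obtain an element of $\cH$. Lemma~\ref{lem:split} with $(p,q,g)=(0,1,\ve t_1N)$ gives $C_+\cdot a=\pm1$. Hence $a$ is primitive.

For real $\theta$, the fibre of $X\to\PP^1$ is a smooth genus one curve with two real circles. They cut it into two annuli, which are exchanged by conjugation. Let $B_\theta$ be the closed annulus containing the points with $\lambda_2<\lambda<\lambda_3$ and $\operatorname{Im}w>0$. The fibres at $\theta=0$ and $\theta=\pi$ are identified by $(\lambda,w)\mapsto(-\lambda,-w)$. So $B_0$ and $B_\pi$ are the two halves of a single fibre. Modulo $2$, the boundary of $\bigcup_{0\le\theta\le\pi}B_\theta$ is therefore the sum of $A$ and a fibre.
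\end{proof}

\subsection{The class of an alternating quintic}

\begin{prop}\label{prop:class}
Assume that $\Phi\in\cH$ has a separator of degree $4$, but no strict one. Then there is $\xi\in I$ with $(\xi,\omega)=0$ and
\begin{equation}\label{eq:xi}
(\xi,\xi)=-13,\qquad(\xi,a)=11,\qquad\xi\equiv h\pmod{2\Lambda}.
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{lem:contact} gives a separator $(p,q)$ of degree $i\le4$ with at least $i+7$ contact points. They are real zeros of the nonnegative form $q^4\Phi(t,p/q)$, which has degree $4i+6$. This form is nonzero, because a plane sextic whose only singularity is one node is irreducible. Hence $i+7\le2i+3$, which forces $i=4$. There are then exactly $11$ contact points, and
\[
q^4\Phi(t,p/q)=g^2
\]
for some $g\in R_{11}$ with $11$ simple real zeros.

Since $Z_3=-Z_2$, the set $Z_2$ contains one point over each zero of $g$. By Lemma~\ref{lem:contact}(a), no form in $R_9$ is positive on $Z_2$. So the evaluations at these $11$ points satisfy a nontrivial linear relation on $R_9$ with nonnegative coefficients. There is only one relation up to a scalar. The residue theorem on $\PP^1$, applied to $F\,(t_0dt_1-t_1dt_0)/g$, shows that it is
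\[
\sum_{t\in Z_2}\frac{F(t)}{(dg/d\theta)(t)}=0\qquad(F\in R_9).
\]
Thus $dg/d\theta$ has constant sign on $Z_2$, and Lemma~\ref{lem:split} gives $C_+\cdot a=\pm11$.

The curves $C_\pm$ are sections of $X\to\PP^1$, so $C_\pm^2=-2$. The quintic $q\lambda=p$ has multiplicity $4$ at $o$, so $C_++C_-=5h-4e$, a class of square $18$. It follows that $(C_+-C_-)^2=-26$. Conjugation exchanges the two curves. Hence $C_+-C_-=[C_+]+c[C_+]$ lies in $I$, and its intersection number with $a$ is $\pm22$. Take $\xi=\pm(C_+-C_-)$.
\end{proof}

\subsection{Signs of periods}

We need an elementary inequality in $I\otimes\RR$.

\begin{lem}\label{lem:index}
Let $v,x\in I\otimes\RR$ satisfy $(v,v)>0$, $(v,a)>0$, $(x,a)>0$ and $(x,v)\le0$. Then
\[
(x,a)^2\le-(x,x)\,\frac{(v,a)^2}{(v,v)} .
\]
\end{lem}

\begin{proof}
Choose $\tau\ge0$ such that $y=x+\tau a$ is orthogonal to $v$. Then $(y,a)=(x,a)$ and $(y,y)\ge(x,x)$. The projection of $a$ to $v^\perp$ has square $-(v,a)^2/(v,v)$. Now apply the Cauchy--Schwarz inequality in the negative definite space $v^\perp$.
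\end{proof}

\begin{prop}\label{prop:signs}
Let $\Phi\in\cH$ and let $x\in I$ satisfy $(x,a)>0$. Assume that either
\begin{itemize}
\item[(a)] $(x,x)=-1$, or
\item[(b)] $(x,x)=-3$ and $x\equiv e\pmod{2\Lambda}$.
\end{itemize}
Then $(x,\omega)>0$.
\end{prop}

\begin{proof}
We first show that $(x,\omega)\ne0$. Otherwise $x$ is orthogonal to $[\Omega]$, hence algebraic. Put $\rho=x$ in case (a) and $\rho=(x+e)/2$ in case (b). Then $\rho\in\operatorname{Pic}X$, $\rho^2=-2$ and $\rho\cdot h=0$. By Riemann--Roch, $\rho$ or $-\rho$ is effective. The exceptional curve is the only irreducible curve of $h$-degree zero, so $\rho=\pm e$. This is impossible, since $\rho\cdot e$ is $0$ or $-1$.

The argument applies to every member of $\cH$. So the sign of $(x,\omega)$ does not change under parallel transport. By Lemma~\ref{lem:index} with $v=\omega$, this sign is positive whenever $(\omega,a)^2/(\omega,\omega)<1/3$. As $\cH$ is path-connected, it remains to find one member satisfying this inequality.

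By Lemma~\ref{lem:nuij}, some sequence in $\cH$ converges to $\Phi_0=N(\lambda^2-N)^2$. Along it, the integrals
\[
\int_A\Omega=2\int_0^{2\pi}\!\!\int_{\lambda_1}^{\lambda_2}\frac{d\lambda\,d\theta}{\sqrt{-\Phi}}
\le2\pi\int_0^{2\pi}\frac{d\theta}{\sqrt{a_2}\,(\lambda_3-\lambda_2)}
\]
stay bounded, because $a_2\to1$ and $\lambda_3-\lambda_2\to2$ uniformly on $S^1$. On the other hand, $(\omega,\omega)$ is a fixed positive multiple of the integral of $|\Phi(1,t_1,\lambda)|^{-1}$ over $\CC^2$. This integral diverges for $\Phi_0$, which vanishes doubly along a conic. By Fatou's lemma, $(\omega,\omega)\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main1}(i)}

\begin{prop}\label{prop:nowall}
Let $\Phi\in\cH$. If $\xi\in I$ satisfies \eqref{eq:xi}, then $(\xi,\omega)>0$.
\end{prop}

\begin{proof}
We begin by choosing a basis adapted to $a$ and $\omega$. By Lemma~\ref{lem:a} there is $b\in I$ with $(b,a)=1$, and $(b,b)$ is odd. Adding a multiple of $a$, we may assume that $(b,b)=-1$. The orthogonal complement of $\langle a,b\rangle$ is even, unimodular and negative definite of rank $8$, so it is $E_8(-1)$. Thus there is only one unimodular lattice of signature $(1,9)$ with a primitive isotropic characteristic vector, up to isomorphism of pairs. It follows that $I$ has an orthogonal basis $\ell,\epsilon_1,\dots,\epsilon_9$ with
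\[
(\ell,\ell)=1,\qquad(\epsilon_i,\epsilon_i)=-1,\qquad a=3\ell-\epsilon_1-\dots-\epsilon_9 .
\]

Write $\omega=d\ell-\sum b_i\epsilon_i$, with $b_1\ge\dots\ge b_9$. We have $d>0$, because $\ell$ and $\omega$ have positive square and both pair positively with $a$. Only finitely many vectors of square $1$ have pairing with $\omega$ in a given bounded interval. So we may choose the basis with $d$ minimal. The reflection in $\ell-\epsilon_1-\epsilon_2-\epsilon_3$ fixes $a$ and replaces $d$ by $2d-b_1-b_2-b_3$. Hence $d\ge b_1+b_2+b_3$. Also $b_9=(\epsilon_9,\omega)>0$ by Proposition~\ref{prop:signs}.

Consider the vectors
\[
v_0=\ell,\quad v_1=\ell-\epsilon_1,\quad v_2=2\ell-\epsilon_1-\epsilon_2,\quad v_r=3\ell-\epsilon_1-\dots-\epsilon_r\quad(3\le r\le8).
\]
Then
\begin{equation}\label{eq:omega}
\omega=(d-b_1-b_2-b_3)v_0+\sum_{r=1}^8(b_r-b_{r+1})v_r+b_9a ,
\end{equation}
and all coefficients are nonnegative. The ratio $(v_r,a)^2/(v_r,v_r)$ equals $9$ for $r=0$, $8$ for $r=2$, and $9-r$ for $3\le r\le8$. Since $11^2>13\cdot9$, Lemma~\ref{lem:index} shows that $(\xi,v_r)>0$ for $r\ne1$. If $(\xi,v_1)\ge0$, we are done by \eqref{eq:omega}.

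Assume now that $n:=-(\xi,v_1)\ge1$, and write
\[
\xi=mv_1-n\epsilon_1+\sum_{i=2}^9n_i\epsilon_i,\qquad m=(\xi,v_0)>0 .
\]
The first two conditions in \eqref{eq:xi} read $2mn+n^2+\sum n_i^2=13$ and $2m-n+\sum n_i=11$. Their difference is
\[
2m(n-1)+n(n+1)+\sum n_i(n_i-1)=2 .
\]
So $n=1$, each $n_i$ is $0$ or $1$, and $\sum n_i=12-2m$. In particular, exactly $2m-4$ of the $n_i$ vanish.

Put $\delta_i=\epsilon_i$ if $n_i=1$, and $\delta_i=v_1-\epsilon_i$ if $n_i=0$. In both cases $(\delta_i,\delta_i)=-1$ and $(\delta_i,a)=1$. Define
\[
\eta:=\xi-v_1-\sum_{i=2}^9\delta_i=(3-m)v_1-\epsilon_1+\sum_{n_i=0}\epsilon_i .
\]
Then $(\eta,a)=11-2-8=1$ and $(\eta,\eta)=-2(3-m)-1-(2m-4)=-3$. Moreover
\[
\xi-\eta=(2m-3)v_1+\sum_{i=2}^9\pm\epsilon_i\equiv a\pmod{2I}.
\]
By Lemma~\ref{lem:a}, this gives $\eta\equiv h-a\equiv e\pmod{2\Lambda}$. So Proposition~\ref{prop:signs} applies to $\eta$ and to each $\delta_i$. Since $(v_1,\omega)=d-b_1>0$, we obtain
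\[
(\xi,\omega)=(\eta,\omega)+(v_1,\omega)+\sum_{i=2}^9(\delta_i,\omega)>0 .\qedhere
\]
\end{proof}

By Propositions~\ref{prop:class} and~\ref{prop:nowall}, a member of $\cH$ with a separator of degree $4$ has a strict one. So the set of such members is open and closed in $\cH$. It is not empty, because $(0,N^2)$ is a strict separator for all members close to $N(\lambda^2-N)^2$. By Lemma~\ref{lem:nuij} it is all of $\cH$, and Proposition~\ref{prop:reduction} gives Theorem~\ref{thm:main1}(i).

\section{Forms with nine zeros and binary quadrics}\label{sec:sharp}

We prove Theorem~\ref{thm:main1}(ii) by comparing two dimensions. Let $\mathcal N$ be the semialgebraic set of nonzero nonnegative ternary biquadratic forms which have nine real zeros $(x^{(i)},y^{(i)})$ such that the tensors $x^{(i)}\otimes y^{(i)}$ form a basis of $\RR^3\otimes\RR^3$. No nonzero bilinear form vanishes at nine such points.

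\subsection{Forms with a binary quadratic multiplier}

\begin{prop}\label{prop:26}
The forms in $\mathcal N$ with a binary multiplier of degree $2$ lie in a semialgebraic set of dimension at most $26$.
\end{prop}

\begin{proof}
Let $f\in\mathcal N$ and let $q$ be such a multiplier. Write $qf=V_1^2+\dots+V_r^2$, where the $V_k$ are linearly independent real forms of bidegree $(2,1)$. If $q$ had rank one, $f$ would be a sum of squares of bilinear forms vanishing at its zeros, which is impossible. So $q=l\bar l$, where the complex line $L=\{l=0\}$ has a single real point $P$.

\smallskip
\emph{Step 1: there are four squares.} We claim that the restrictions of the $V_k$ to $L\times\PP^2$ are linearly independent over $\CC$. Suppose that a linear combination of the $V_k$ equals $lb$, with $b$ bilinear. Consider a real zero $(x,y)$ of $f$. If $x\ne P$, then $l(x)\ne0$ and all the $V_k$ vanish at $(x,y)$, so $b(x,y)=0$. If $x=P$, then $qf$ vanishes to order at least $4$ at $(x,y)$. Hence each $V_k$ vanishes to order at least $2$, and again $b(x,y)=0$. So $b=0$, which proves the claim.

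Each $V_k$ vanishes on $\{P\}\times\PP^2$. Its restriction to $L\times\PP^2$ is therefore $\tau W_k$, where $\tau$ is a linear form on $L$ vanishing at $P$, and $W_k$ has bidegree $(1,1)$. The relation $\sum W_k^2=0$ defines a quadric of rank $r$ containing the Segre variety $\PP^1\times\PP^2\subset\PP^5$. Such a quadric is a combination of the maximal minors of a generic $2\times3$ matrix, so it has rank $4$. Thus $r=4$.

\smallskip
\emph{Step 2: the point $P$ can be moved.} Put
\[
\Xi=\begin{pmatrix}V_1+\sqrt{-1}\,V_2&V_3+\sqrt{-1}\,V_4\\-V_3+\sqrt{-1}\,V_4&V_1-\sqrt{-1}\,V_2\end{pmatrix}.
\]
Then $\det\Xi=qf$, and $\Xi\,\Xi^*=qf\cdot\mathrm{Id}$ at real points. On $L\times\PP^2$, the matrix $\Xi/\tau$ has determinant zero. By unique factorization it is the product of a column and a row of bihomogeneous polynomials. Neither factor is constant, since the four entries are independent. Changing the sign of $V_3$ transposes $\Xi$. So we may assume that
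\begin{equation}\label{eq:rankone}
\Xi|_{L\times\PP^2}=\tau\begin{pmatrix}\sigma_0\\\sigma_1\end{pmatrix}\begin{pmatrix}m_0&m_1\end{pmatrix},
\end{equation}
where the $\sigma_i$ are linear forms on $L$ and the $m_i$ are linear forms in $y$.

Let $P'\ne P$ be any real point. Since $P'\notin L$, the $\sigma_i$ extend to linear forms on $\PP^2$ which vanish at $P'$. The row $(-\sigma_1,\sigma_0)\,\Xi$ vanishes on $L\times\PP^2$, so it equals $l\cdot(U_0,U_1)$ for some complex forms $U_0,U_1$. Taking norms at real points gives
\[
(|\sigma_0|^2+|\sigma_1|^2)\,f=|U_0|^2+|U_1|^2 .
\]
So $f$ has a binary quadratic multiplier vanishing at $P'$. We may therefore assume from the start that $P=(0:0:1)$, and that $l=x_2-\zeta x_1$ with $\operatorname{Im}\zeta>0$.

\smallskip
\emph{Step 3: counting parameters.} The choice of $\zeta$ gives $2$ real parameters. The right-hand side of \eqref{eq:rankone} depends on $4+6-1=9$ complex parameters. It determines each real form $V_k$ up to adding $q$ times a real linear form in $y$, which gives $12$ more real parameters. So the pairs $(\zeta,\Xi)$ form a semialgebraic set of dimension at most $2+18+12=32$.

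The group $\mathrm{SU}(2)\times\mathrm{SU}(2)$ acts on $\Xi$ by left and right multiplication. It preserves the shape \eqref{eq:rankone} and the form $f=\det\Xi/q$. The stabilizers are finite, since the $V_k$ are independent. So the forms $f$ fill a set of dimension at most $32-6=26$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main1}(ii)}

By Proposition~\ref{prop:26}, it is enough to show that $\dim\mathcal N\ge27$. We deform a form with ten zeros which belongs to the generalized Choi family \cite{CKL,BS}. With indices modulo $3$, set
\[
f_0=\sum_{i=1}^3D_iy_i^2-3\Big(\sum_{i=1}^3x_iy_i\Big)^2,\qquad D_i=4x_i^2+x_{i+1}^2+4x_{i+2}^2 .
\]
For real $x\ne0$, its matrix $M=\operatorname{diag}(D_i)-3xx^T$ has at least two positive eigenvalues. Put $(\alpha,\beta,\gamma)=(x_1^2,x_3^2,x_2^2)$. A direct expansion gives
\begin{align*}
\det M&=4(\alpha+\beta+\gamma)^3-27(\alpha^2\beta+\beta^2\gamma+\gamma^2\alpha+\alpha\beta\gamma)\\
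&=(\alpha-2\beta+\gamma)^2(4\alpha+\beta+4\gamma)+27\gamma(\alpha-\beta)(\beta-\gamma).
\end{align*}
By cyclic symmetry we may assume that $\beta$ lies between $\alpha$ and $\gamma$. Then both terms of the second expression are nonnegative. So $\det M\ge0$, and $f_0$ is nonnegative. Equality holds only when $(\alpha:\beta:\gamma)$ is $(1:1:1)$ or a cyclic permutation of $(2:1:0)$. At such a point the kernel of $M$ is spanned by $(x_i/D_i)_i$. Hence $f_0$ has exactly ten real zeros. Four of them are $x=y=(\pm1,\pm1,1)$. The other six are the cyclic permutations of
\[
x=(\pm\sqrt2,0,1),\qquad y=(\pm1,0,\sqrt2),
\]
with matching signs.

These zeros are nondegenerate minima. Indeed, normalize $\beta=1$. Near $(\alpha,\gamma)=(1,1)$, the quadratic part of $\det M$ is $9\big((\alpha-1)^2+(\alpha-1)(1-\gamma)+(1-\gamma)^2\big)$. Near $(\alpha,\gamma)=(2,0)$ it is $9(\alpha-2)^2+27x_2^2$. Both are positive definite. Since $M$ has corank one at these points, completing squares in $y$ shows that the Hessian of $f_0$ on $\PP^2\times\PP^2$ is positive definite there.

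The ten tensors $x\otimes y$ span $\RR^3\otimes\RR^3$. In terms of matrix units, the first four span the identity and the three matrices $E_{ij}+E_{ji}$ with $i\ne j$. The other six give $E_{11}+E_{33}$, $2E_{13}+E_{31}$ and their cyclic permutations. Number the zeros so that the first nine tensors form a basis. The squares and products of the dual basis show that the ten points impose independent conditions on biquadratic forms.

A form $f$ close to $f_0$ has a unique local minimum near the $i$-th zero, taken on the product of the unit spheres. Its value $\mu_i(f)$ is a smooth function of $f$, whose differential at $f_0$ is evaluation at that zero. So these ten differentials are independent. In the $36$-dimensional space of biquadratic forms, the conditions
\[
\mu_1=\dots=\mu_9=0,\qquad\mu_{10}>0
\]
therefore define a nonempty manifold of dimension $27$ near $f_0$. Its members are nonnegative and have nine zeros whose tensors form a basis. Thus $\dim\mathcal N\ge27$, which proves Theorem~\ref{thm:main1}(ii).

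\begin{remark}
(i) The forms with a binary quadratic multiplier make up a closed set. So there are also strictly positive forms without one.

(ii) For $\Phi\in\cH$, the real sextic consists of two nested ovals around a solitary node. Section~\ref{sec:K3} shows that the M\"obius band outside the ovals contains the real branch of a rational curve $q\lambda=p$ of degree at most $5$. By Theorem~\ref{thm:main1}(ii) and Proposition~\ref{prop:reduction}, the bound $5$ cannot be lowered.
\end{remark}

\end{document}
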